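\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sbf}{\mathbf{S}}
\newcommand{\om}{\Omega}
\newcommand{\pom}{\partial\Omega}
\newcommand{\hm}{\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
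\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\LD}{LD}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[$\eps$-approximability for one $\eps$ and one $p$]{$\eps$-Approximability in $L^p$ for One $\eps<1$ and One $p>0$ Characterizes Uniform Rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\om\subset\ree$, $n\ge1$, be an open corkscrew set with ADR boundary. We prove that $\pom$ is uniformly rectifiable as soon as harmonic functions are $\eps$-approximable in $L^p$ for a single $p\in(0,\infty]$ and a single $\eps<1$, and we prove the converse in the same range. Bortz and Tapiola had obtained the first implication for $n\ge2$, $p>n/(n-1)$ and small $\eps$. For operators whose coefficients satisfy Carleson conditions we prove it for $p\ge n/(n-1)$, and we show that for such operators it fails for every $p<n/(n-1)$ when $n\ge3$.
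\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine for which $p$ and $\eps$ the $\eps$-approximability of harmonic functions in $L^p$ forces the boundary to be uniformly rectifiable. Bortz and Tapiola \cite{BT} showed that it does if $n\ge2$, $p>n/(n-1)$ and $\eps$ is small in terms of $p$ and the geometry. We remove all three restrictions.

\begin{theorem}\label{main.thm}
Let $\om\subset\ree$, $n\ge1$, be an open set which satisfies the corkscrew condition and has an $n$-dimensional ADR boundary. Assume that for some $p\in(0,\infty]$ and some $\eps\in(0,1)$ harmonic functions are \emph{$\eps$-approximable in $L^p$}. That is, there is $K<\infty$ such that to each harmonic $u$ in $\om$ with $N_*u\in L^p(\sigma)$ there corresponds $\varphi\in BV_{\rm loc}(\om)$ with
\begin{equation}\label{approx.eq}
\begin{cases}
\|N_*(u-\varphi)\|_{L^p(\sigma)}\le\eps\|N_*u\|_{L^p(\sigma)},\\
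\|\V_p(\nabla\varphi)\|_{L^p(\sigma)}\le K\|N_*u\|_{L^p(\sigma)}.
\end{cases}
\end{equation}
Then $\pom$ is uniformly rectifiable.
\end{theorem}

Here $N_*$ is the non-tangential maximal function over cones $\Gamma(x)$ of any fixed aperture, and $|\nabla\varphi|$ is the total variation measure of $\varphi$. We put $\V_p=\C$ if $p>1$ and $\V_p=\A$ if $p\le1$, where
\[
\C(\nabla\varphi)(x):=\sup_{r>0}\frac{|\nabla\varphi|(B(x,r)\cap\om)}{r^n},\qquad
\A(\nabla\varphi)(x):=\int_{\Gamma(x)}\frac{d|\nabla\varphi|(Y)}{\dist(Y,\pom)^n}.
\]
Our proof works with either functional for every $p$. We switch at $p=1$ because, when $\pom$ is unbounded and $p\le1$, the condition $\C(\nabla\varphi)\in L^p$ forces $\nabla\varphi=0$. The range of $\eps$ is optimal, since $\varphi=0$ satisfies \eqref{approx.eq} with $\eps=1$ in every open set.

As in \cite{GMT,BT}, we pass through a corona decomposition. This step also applies to operators $L=-\dv A\nabla$ with $A$ real, bounded, measurable and uniformly elliptic, but not necessarily symmetric. Approximability of the solutions of $Lu=0$ is again defined by \eqref{approx.eq}. Let $a>0$ be a De Giorgi--Nash exponent for $L^\top$, depending only on $n$ and ellipticity.

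\begin{theorem}\label{corona.thm}
Let $\om$ be as in Theorem \ref{main.thm}, and assume one of the following:
\begin{enumerate}
\item[(i)] $L=-\Delta$, $n\ge1$ and $0<p\le\infty$;
\item[(ii)] $L$ is arbitrary, $n\ge2$ and $n/(n-1+a)<p\le\infty$.
\end{enumerate}
If the solutions of $Lu=0$ are $\eps$-approximable in $L^p$ for some $\eps\in(0,1)$, then the elliptic measure of $L$ admits a corona decomposition (Definition \ref{corona.def}).
\end{theorem}

Theorem \ref{main.thm} follows from case (i) and \cite[Proposition 5.1]{GMT}, which is recalled in Theorem \ref{UR.thm}.

Let us place these results among earlier ones. For bounded functions, $\eps$-approximability goes back to Varopoulos \cite{V}, Garnett \cite{G1} and Dahlberg \cite{D}, and it was tied to absolute continuity of elliptic measure in \cite{KKPT}. Hofmann, Martell and Mayboroda \cite{HMM} derived it from uniform rectifiability, and Garnett, Mourgoglou and Tolsa \cite{GMT} proved the converse. Variable coefficients are treated in \cite{AGMT}, and boundaries which are not ADR in \cite{G2}, where it is also noted that one small $\eps$ suffices. The $L^p$ property is due to Hyt\"onen and Ros\'en \cite{HR}. Hofmann and Tapiola \cite{HT} derived it from uniform rectifiability for $1<p<\infty$, so that \cite{BT} left open the range $1<p\le n/(n-1)$. We also extend the theorem of \cite{HT} to $p\le1$, and so obtain the following characterization.

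\begin{theorem}\label{char.thm}
For $\om$ as in Theorem \ref{main.thm}, the following are equivalent.
\begin{enumerate}
\item[(a)] $\pom$ is uniformly rectifiable.
\item[(b)] Harmonic functions are $\eps$-approximable in $L^p$ for all $p\in(0,\infty]$ and all $\eps\in(0,1)$.
\item[(c)] Harmonic functions are $\eps$-approximable in $L^p$ for some $p\in(0,\infty]$ and some $\eps\in(0,1)$.
\end{enumerate}
\end{theorem}

One may ask whether Theorem \ref{main.thm} survives for variable coefficients. Cao, Hidalgo-Palencia and Martell \cite{CHM} showed that a corona decomposition implies uniform rectifiability whenever there is a uniformly elliptic $A_0$ such that
\begin{equation}\label{class.eq}
\sup_{\substack{x\in\pom\\0<r<\diam\pom}}\frac1{r^n}\int_{B(x,r)\cap\om}\Big(\osc_{B_X}A_0+\sup_{B_X}|A-A_0|^2\Big)\frac{dX}{\delta(X)}<\infty,
\end{equation}
where $\delta(X)=\dist(X,\pom)$ and $B_X=B(X,\delta(X)/2)$. For this class, the exponent $n/(n-1)$ of \cite{BT} turns out to be a true threshold.

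\begin{theorem}\label{variable.thm}
\emph{(a)} Let $n\ge2$, let $\om$ be as in Theorem \ref{main.thm} and let $A$ satisfy \eqref{class.eq}. If the solutions of $Lu=0$ are $\eps$-approximable in $L^p$ for some $p\ge n/(n-1)$ and some $\eps\in(0,1)$, then $\pom$ is uniformly rectifiable.

\emph{(b)} Let $n\ge3$ and $0<p<n/(n-1)$. There are a connected open corkscrew set $\om\subset\ree$, whose boundary is ADR but not rectifiable, and a symmetric uniformly elliptic $A$ satisfying \eqref{class.eq} with $A_0=I$, such that $u=0$ is the only solution with $N_*u\in L^p(\sigma)$. In particular, \emph{(a)} fails for this $p$.
\end{theorem}

Part (a) follows at once from Theorems \ref{corona.thm} and \ref{UR.thm}. It was suggested in \cite{BT} that the endpoint should be accessible through Serrin--Weinberger theory \cite{SW}, as in \cite{HR}, and that the operators of \cite{AGMT} should be admissible. Part (b) uses Filonov's compactly supported eigenfunctions \cite{F}. We do not know whether it holds for $n=2$.

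The main idea is as follows. The test functions of \cite{BT} are sums with random signs, and they are shown to decay like $|X|^{1-n}$. Ours solve the equation in the complement of a single dyadic cube, and their signs come from an extreme point of a polytope, as in the rounding arguments of discrepancy theory \cite{BF}. This cancels any prescribed number of moments exactly, while almost all coefficients remain $\pm1$. To reach every $\eps<1$ we also make these functions oscillate almost from $-1$ to $1$ inside most cones.

\section{Preliminaries and Definitions}

\begin{definition}[ADR, UR, corkscrew condition]
A closed set $E\subset\ree$ is \emph{ADR} if $H^n(E\cap B(x,r))\approx r^n$ for $x\in E$ and $0<r<\diam E$. It is \emph{uniformly rectifiable} (UR) if, moreover, a fixed proportion of each such $E\cap B(x,r)$ lies in the image of a ball of radius $r$ in $\RR^n$ under a map with uniformly bounded Lipschitz constant. An open set $\om$ satisfies the \emph{corkscrew condition} if $B(x,r)\cap\om$ contains a ball of radius $r/M$ for all $x\in\pom$ and $0<r<\diam\pom$.
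\end{definition}

Throughout, $\om$ is an open corkscrew set, $E:=\pom$ is ADR, $\sigma:=H^n|_E$ and $\Delta(x,r):=B(x,r)\cap E$. Implicit constants may depend on $n$, $M$, the ADR and ellipticity constants, the aperture, $p$ and $\eps$.

\begin{definition}[Non-tangential maximal function]
For $\beta>1$ let $\Gamma_\beta(x):=\{Y\in\om:|Y-x|<\beta\delta(Y)\}$, and let $N_\beta g(x)$ be the essential supremum of $|g|$ over $\Gamma_\beta(x)$, or $0$ if this set is empty. We fix $\alpha>1$ and write $\Gamma=\Gamma_\alpha$ and $N_*=N_\alpha$.
\end{definition}

The function $N_\beta g$ is lower semicontinuous, and $\|N_\beta g\|_p\approx_\beta\|N_*g\|_p$ for $0<p\le\infty$ by the usual point of density argument. Our proofs use only that $\Gamma(x)$ lies between two cones of apertures larger than $1$, so they apply equally to the dyadic cones of \cite{BT}.

We use the David--Semmes lattice $\dd=\bigcup_k\dd_k$ on $E$; see \cite{DS} and \cite[Section 2.1]{GMT}. The $\dd_k$ are nested Borel partitions of $E$, indexed by the $k$ with $2^{-k}\lesssim\diam E$. A cube $Q\in\dd_k$ has side length $\ell(Q)=2^{-k}\ge\diam Q$ and a center $x_Q$ with $\Delta(x_Q,a_0\ell(Q))\subset Q$, where $a_0\in(0,1)$. It has a small boundary:
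\begin{equation}\label{thin.eq}
\sigma(\{x\in E\setminus Q:\dist(x,Q)\le s\ell(Q)\})\le Cs^{1/C}\sigma(Q),\qquad0<s<1.
\end{equation}
Cubes of different generations count as different, and $\dd_R$ consists of $R$ and its descendants. A family $\B\subset\dd$ is \emph{Carleson} if $\sum_{Q\in\B\cap\dd_R}\sigma(Q)\le C\sigma(R)$ for all $R\in\dd$.

Extend $A$ by the identity outside $\om$. For an open set $D$, let $\hm_D^X$ be the elliptic measure of $L$ on $\partial D$, with any mass at infinity discarded, and put $\hm^X:=\hm^X_\om$. Thus $\hm^X_D$ has mass at most $1$. If $n\ge2$, then $L$ has a fundamental solution $\E(X,Y)\approx|X-Y|^{1-n}$. We need three standard facts (see \cite{HKM,HK}). They come from the maximum principle, boundary H\"older continuity and comparison with $\E$, respectively:
\begin{align}
\hm^X(F)&\le\hm^X_D(F)&&\text{if }X\in\om\subset D,\ F\subset E\cap\partial D,\label{mono.eq}\\
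1-\hm^X(\Delta(x,r))&\le C(|X-x|/r)^{1/C}&&\text{if }x\in E,\ r\lesssim\diam E,\label{holder.eq}\\
\hm_D^X(\partial D\cap B(y,r))&\le C(r/|X-y|)^{n-1}&&\text{if }n\ge2.\label{fund.eq}
\end{align}
In all dimensions, if $P\in\om$, $y\in E$ and $d:=\delta(P)=|P-y|<\diam E$, then
\begin{equation}\label{log.eq}
\hm^P(\Delta(y,\rho d))\le C/\log(1/\rho),\qquad0<\rho<1.
\end{equation}
For $n\ge2$ this follows from \eqref{fund.eq}. For $n=1$, let $h(X)$ be the $\sigma$-average of $\log(|X-z|/|X-y|)$ over $z\in\Delta(y,d)$. This function is harmonic in $\om$, $h(P)\le\log2$, and ADR gives $h(X)+C\ge\log^+(d/|X-y|)$. The maximum principle now yields \eqref{log.eq}.

A family $\sbf\subset\dd$ is \emph{coherent} if it has a largest cube (its \emph{top}), contains every cube between any of its members and the top, and contains all or none of the children of each member. Put $\Delta_Q:=\Delta(x_Q,\lambda\ell(Q))$, where the fixed constant $\lambda\ge4$ is so large that $\Delta_Q$ contains the ball denoted $2\widetilde\Delta_Q$ in \cite{CHM}.

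\begin{definition}[Corona decomposition]\label{corona.def}
We say that $\hm$ \emph{admits a corona decomposition} if $\dd$ is a disjoint union of coherent families whose tops form a Carleson family, and if for each such $\sbf$, with top $R$, there is $P\in\om$ with $\delta(P)=\dist(P,R)\approx\ell(R)$ such that
\begin{equation}\label{corona.eq}
\frac{\sigma(Q)}{\sigma(R)}\lesssim\hm^P(Q)\le\hm^P(\Delta_Q)\lesssim\frac{\sigma(Q)}{\sigma(R)}
\end{equation}
for $Q=R$ and for every $Q\in\sbf$ whose children belong to $\sbf$.
\end{definition}

This implies both versions in the literature. If $\widehat Q$ is the parent of $Q$, then $3Q:=\{x\in E:\dist(x,Q)\le2\ell(Q)\}$ lies between $\widehat Q$ and $\Delta_{\widehat Q}$. Hence $\hm^P(3Q)\approx\sigma(Q)/\sigma(R)$ for all $Q\in\sbf$, as required in \cite{GMT}. The cubes exempted from \eqref{corona.eq} form a Carleson family, because their children are tops. Declaring them bad gives a semi-coherent corona decomposition in the sense of \cite{CHM}. We may therefore quote the following result.

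\begin{theorem}[{\cite[Proposition 5.1]{GMT}, \cite[Theorem 1.6]{CHM}}]\label{UR.thm}
Let $L=-\Delta$ and $n\ge1$, or let $A$ satisfy \eqref{class.eq} and $n\ge2$. If $\hm$ admits a corona decomposition, then $\pom$ is UR.
\end{theorem}

\section{Three lemmas}

The first lemma sharpens \cite[Lemma 3.3]{GMT}. It uses two points in a touching ball, as in \cite{BT}, but it gives nearly the largest possible oscillation.

\begin{lemma}\label{osc.lem}
Let $\eta\in(0,1)$. There are $\theta\in(0,1/4)$ and $j\in\mathbb N$ with the following property. To each $Q\in\dd$ one can assign a point $P_Q\in\om$, a cube $Q^\flat\in\dd_Q$ with $\ell(Q^\flat)=2^{-j}\ell(Q)$, a Borel partition $Q=Q^+\cup Q^-$, an open convex set $V_Q\subset\om\cap B(x_Q,\ell(Q))$ and balls $V_Q^\pm\subset V_Q$ such that, with constants depending also on $\eta$:
\begin{enumerate}
\item $\delta(P_Q)=\dist(P_Q,Q)\approx\ell(Q)$ and $\hm^{P_Q}(Q)\ge1-\theta$;
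\item $\delta\approx\ell(Q)$ on $V_Q$, the radii of $V_Q^\pm$ are comparable to $\ell(Q)$, and $V_Q\subset\Gamma(x)$ for all $x\in Q^\flat$;
\item if $F\subset Q$ is Borel and $\hm^{P_Q}(F)\ge1-2\theta$, then $\hm^X(F\cap Q^\pm)\ge1-\eta$ for all $X\in V_Q^\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $b\in(0,1/2)$ with $1+2b\le\alpha(1-b)$. We shall choose small constants $\rho,\tau,\theta,\kappa$, in this order, with $4\kappa<a_0$. Take $P=P_Q\in\om\cap B(x_Q,\kappa\ell(Q))$ with $d:=\delta(P)\ge\kappa\ell(Q)/M$, and $y\in E$ with $|P-y|=d$. Then $\Delta(y,d)\subset Q$. Put $S:=y+\tau(P-y)$ and
\[
V_Q:=\{X:\dist(X,[S,P])<b\tau d\},\qquad V_Q^+:=B(P,b\tau d),\qquad V_Q^-:=B(S,b\tau d).
\]
Let $Q^-:=\Delta(y,\rho d)$ and $Q^+:=Q\setminus Q^-$. Fix $j$ with $2^{-j}<b\tau\kappa/M$, and let $Q^\flat$ be the cube of side length $2^{-j}\ell(Q)$ containing $y$.

Each $Z$ in the segment $[S,P]$ has $\delta(Z)=|Z-y|\ge\tau d$. If $|X-Z|<b\tau d$ and $x\in Q^\flat$, then $\delta(X)>(1-b)\delta(Z)$ and $|X-x|<(1+2b)\delta(Z)$. This proves (2).

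By \eqref{log.eq} and Harnack's inequality we can choose $\rho$ so that $\hm^X(Q^-)\le\eta/2$ on $B(P,d/2)\supset V_Q^+$. By \eqref{holder.eq} we can then choose $\tau$ so that $\hm^X(Q^-)\ge1-\eta/2$ on $V_Q^-\subset B(y,2\tau d)$. For $F$ as in (3), Harnack's inequality gives $1-\hm^X(F)\le C_\tau\theta$ on $V_Q$. We choose $\theta$ with $C_\tau\theta\le\eta/2$, and (3) follows. None of these choices involves $\kappa$, so we may finally use \eqref{holder.eq} to pick $\kappa$ for which (1) holds.
\end{proof}

From here to the end of Section \ref{corona.sec} we are in case (i) or (ii) of Theorem \ref{corona.thm}. In case (i) we fix any integer $\gamma>n/p$. In case (ii) we put $\gamma:=n-1+a$, so that again $\gamma>n/p$.

\begin{lemma}\label{decay.lem}
Consider the space of bounded solutions of $Lu=0$ in $\{|X|>1\}$ which, if $n\ge2$, tend to $0$ at infinity. It has a subspace of codimension at most $C(n,\gamma)$ on which
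\[
|u(X)|\lesssim|X|^{-\gamma}\sup_{2\le|Y|\le8}|u(Y)|,\qquad|X|\ge8.
\]
\end{lemma}

\begin{proof}
In case (i), the Kelvin transform $u^*(Z)=|Z|^{1-n}u(Z/|Z|^2)$ has a removable singularity at $0$. Require its Taylor coefficients of order less than $\gamma$ to vanish there. Then $|u^*(Z)|\lesssim|Z|^\gamma\sup_{|Z'|=1/2}|u^*(Z')|$ for $|Z|\le1/8$, which suffices.

In case (ii), let $\chi$ be smooth, with $\chi=0$ on $B(0,3)$ and $\chi=1$ outside $B(0,4)$. Then $L(\chi u)=-\dv(uA\nabla\chi)-A\nabla u\cdot\nabla\chi$, and $\chi u$ vanishes at infinity. So for $|X|\ge8$,
\[
u(X)=\int\big(uA\nabla\chi\cdot\nabla_Y\E(X,Y)-\E(X,Y)\,A\nabla u\cdot\nabla\chi\big)\,dY.
\]
Impose the single condition $\int A\nabla u\cdot\nabla\chi=0$. We may then replace $\E(X,Y)$ by $\E(X,Y)-\E(X,0)$. Since $\E(X,\cdot)$ is an $L^\top$-solution bounded by $C|X|^{1-n}$ in $B(0,3|X|/4)$, this difference is $O(|X|^{1-n-a})$ on $B(0,5)$. Caccioppoli's inequality, applied to the difference and to $u$, finishes the proof.
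\end{proof}

The third lemma removes the tail of $N_*u$ while changing little more than the signs of the data.

\begin{lemma}\label{loc.lem}
Let $\eta\in(0,1)$. There is $m\in\mathbb N$ with the following property. Let $R\in\dd$, $D:=\ree\setminus\overline R$, and let $f:R\to[-1,1]$ be Borel. Then there is $t:R\to[-1,1]$, constant on each cube of side length $2^{-m}\ell(R)$, such that $\sigma(\{x\in R:|t(x)|<1\})\le\eta\sigma(R)$ and the solution $u(X):=\int_Rtf\,d\hm_D^X$, restricted to $\om$, satisfies
\[
\|N_*u\|_{L^p(\sigma)}\le\big((1+\eta)\sigma(R)\big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Whatever $t$ is, we have $|u|\le1$. So for $p=\infty$ we take $t\equiv1$. Let $p<\infty$, and normalize $x_R=0$ and $\ell(R)=1$. By \eqref{thin.eq} there is $s\in(0,1)$, independent of $R$, such that $R^*:=\{x\in E:\dist(x,R)\le(1+\alpha)s\}$ has measure at most $(1+\eta/2)\sigma(R)$.

Let $\xi>0$ be small. The solutions in $D$ bounded by $1$ are uniformly H\"older continuous on $\{|X|\le8,\ \dist(X,R)\ge s\}$. So this set has a subset of at most $C(s,\xi)$ points such that any of these solutions which vanishes on the subset is bounded by $\xi$ on the whole set. We require $u$ to vanish at these points and to lie in the subspace of Lemma \ref{decay.lem}, which applies by \eqref{fund.eq}. These are at most $d$ homogeneous linear conditions on $t$, with $d$ independent of $m$, $R$ and $f$. They imply
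\[
|u(X)|\lesssim\xi(1+|X|)^{-\gamma}\qquad\text{whenever }\dist(X,R)\ge s,
\]
with a constant independent of $\xi$. If $x\in E\setminus R^*$ and $X\in\Gamma(x)$, then $|X-x|<\alpha\dist(X,R)$. Hence $\dist(X,R)\ge s$ and $|x|\le(1+\alpha)|X|$. Since $\gamma p>n$,
\[
\int_{E\setminus R^*}(N_*u)^p\,d\sigma\lesssim\xi^p\int_E(1+|x|)^{-\gamma p}\,d\sigma\lesssim\xi^p.
\]
We fix $\xi$ so that the left side is at most $\eta\sigma(R)/2$. As $N_*u\le1$ on $R^*$, this gives the bound on $N_*u$.

Now regard $t$ as a point of $[-1,1]^J$, where $J$ indexes the subcubes of $R$ of side length $2^{-m}$. The points satisfying our conditions form a compact convex set containing $0$. Let $t$ be an extreme point of it. At most $d$ coordinates of $t$ lie in $(-1,1)$. Otherwise some nonzero vector supported on these coordinates would satisfy all the conditions, and we could move $t$ along it in both directions. Thus $\sigma(\{|t|<1\})\lesssim d\,2^{-mn}\sigma(R)$, and it remains to take $m$ large.
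\end{proof}

\section{Corona decomposition for elliptic measure and the proof of Theorem \ref{corona.thm}}\label{corona.sec}

Assume the hypotheses of Theorem \ref{corona.thm}, and put
\[
\eps_1:=\frac{1+\eps}2,\qquad q:=\frac{1-(\eps/\eps_1)^p}4,\qquad\eta:=\min\Big\{q,\frac{1-\eps_1}4\Big\},
\]
with $q=1/4$ if $p=\infty$. We apply Lemmas \ref{osc.lem} and \ref{loc.lem} with this $\eta$. The stopping cubes below are essentially those of \cite{GMT}.

\begin{definition}[Low density cubes]
A cube $Q'\in\dd_Q$ has \emph{low density} relative to $Q$ if $\hm^{P_Q}(Q')\le\theta\sigma(Q')/\sigma(Q)$. Let $\LD(Q)$ consist of the children of the maximal such cubes. Let $\LL(Q_0)$ be the smallest family which contains $Q_0$, and contains $\LD(Q)$ whenever it contains $Q$.
\end{definition}

\begin{lemma}\label{pack.lem}
There is $C_0$, depending also on $K$, such that $\sum_{Q\in\LL(Q_0)}\sigma(Q)\le C_0\sigma(Q_0)$ for all $Q_0\in\dd$.
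\end{lemma}

\begin{proof}
Write $\LL=\LL(Q_0)$. For $Q\in\LL$, let $F_Q$ be the part of $Q$ not covered by the cubes of $\LD(Q)$. These sets are pairwise disjoint, and $\hm^{P_Q}(F_Q)\ge\hm^{P_Q}(Q)-\theta\ge1-2\theta$. Put
\[
f:=\sum_{Q\in\LL}\big(1_{F_Q\cap Q^+}-1_{F_Q\cap Q^-}\big),\qquad\B:=\{Q^\flat:Q\in\LL\}.
\]
Then $|f|\le1$. The map $Q\mapsto Q^\flat$ is injective, since $Q$ is the $j$-th ancestor of $Q^\flat$. For $R\in\dd$, let $\nu_R(x)$ be the number of cubes in $\B\cap\dd_R$ which contain $x$. We claim that for some $N$ independent of $Q_0$ and $R$,
\begin{equation}\label{claim.eq}
\sigma(\{x\in R:\nu_R(x)\le N\})\ge q\sigma(R).
\end{equation}

Let $t$ and $u$ be given by Lemma \ref{loc.lem} for $f|_R$, and let $\varphi$ satisfy \eqref{approx.eq}. By Chebyshev's inequality,
\[
\sigma(\{N_*(u-\varphi)>\eps_1\})\le(1-4q)(1+\eta)\sigma(R)\le(1-3q)\sigma(R).
\]
Hence $G:=\{x\in R:|t(x)|=1,\ N_*(u-\varphi)(x)\le\eps_1\}$ has measure at least $2q\sigma(R)$. If \eqref{claim.eq} fails for some $N>m+j$, then $G_N:=\{x\in G:\nu_R(x)>N\}$ has measure at least $q\sigma(R)$.

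Fix $x\in G_N$. There are at least $N':=N-m-j$ cubes $Q\in\LL$ with $x\in Q^\flat$ and $\ell(Q)\le2^{-m}\ell(R)$. Each of them lies in $R$, and $t\equiv t(x)$ on it. For $X\in V_Q^\pm$, Lemma \ref{osc.lem}(3) and \eqref{mono.eq} give $\hm_D^X(F_Q\cap Q^\pm)\ge1-\eta$. Therefore
\begin{equation}\label{big.eq}
\pm t(x)u\ge1-2\eta\quad\text{on }V_Q^\pm.
\end{equation}
Since $V_Q\subset\Gamma(x)$, we get $\pm t(x)\varphi\ge1-2\eta-\eps_1\ge(1-\eps_1)/2$ a.e.\ on $V_Q^\pm$. The Poincar\'e inequality on the convex set $V_Q$ now gives $|\nabla\varphi|(V_Q)\gtrsim\ell(Q)^n$. These cubes $Q$ belong to different generations, so the sets $V_Q$ have bounded overlap. With $W:=\bigcup_{Q\in\dd_R}V_Q$ we conclude that
\[
\A(\nabla\varphi)(x)\ge\int_{\Gamma(x)\cap W}\delta^{-n}\,d|\nabla\varphi|\gtrsim N',\qquad x\in G_N.
\]
Integrate the last inequality over $G_N$. As $\sigma(\{x:Y\in\Gamma(x)\})\lesssim\delta(Y)^n$, this gives $|\nabla\varphi|(W)\gtrsim N'\sigma(R)$. But $W\subset B(x,2\ell(R))$ for every $x\in R$, so $\C(\nabla\varphi)\gtrsim N'$ on $R$. For either functional, then,
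\[
N'\sigma(R)^{1/p}\lesssim\|\V_p(\nabla\varphi)\|_p\le K\|N_*u\|_p\lesssim K\sigma(R)^{1/p}.
\]
This is impossible for large $N$, and \eqref{claim.eq} follows.

We finish with the John--Str\"omberg argument. Let $\B'\subset\B$ be finite, and let $C'<\infty$ be its best Carleson constant. Fix $R$. The cubes of $\B'\cap\dd_R$ with fewer than $N$ strict ancestors in this family have total measure at most $N\sigma(R)$. All the others descend from those with exactly $N$ such ancestors, which are disjoint and lie in $\{\nu_R>N\}$. By \eqref{claim.eq}, $C'\le N+(1-q)C'$, that is, $C'\le N/q$. Thus $\B$ is Carleson with constant $N/q$, and the lemma follows from $\sigma(Q)\approx\sigma(Q^\flat)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corona.thm}]
We follow the scheme of \cite[Section 3]{GMT}. Let $\Lambda>1$, and say that $Q'\in\dd_Q$ has \emph{high density} relative to $Q$ if $\hm^{P_Q}(\Delta_{Q'})>\Lambda\sigma(Q')/\sigma(Q)$. Let $\HD(Q)$ consist of the children of the maximal such cubes. The weak type $(1,1)$ of the maximal operator gives $\sum_{Q'\in\HD(Q)}\sigma(Q')\le C_1\Lambda^{-1}\sigma(Q)$. We take $\Lambda\ge2C_0C_1$.

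The cube $Q$ itself has neither low nor high density. Let ${\rm Next}(Q)\subset\LD(Q)\cup\HD(Q)$ consist of the children of those cubes which are maximal among the cubes of low or high density. Put $\sbf(Q):=\dd_Q\setminus\bigcup_{Q'\in{\rm Next}(Q)}\dd_{Q'}$. This family is coherent and satisfies \eqref{corona.eq} with pole $P_Q$. Starting from $Q_0$ and iterating, we partition $\dd_{Q_0}$ into such families. Their tops lie in $\bigcup_i\mathcal T_i$, where
\[
\mathcal T_0:=\LL(Q_0),\qquad\mathcal T_{i+1}:=\bigcup_{Q\in\mathcal T_i}\ \bigcup_{Q'\in\HD(Q)}\LL(Q').
\]
By Lemma \ref{pack.lem}, $\sum_{Q\in\mathcal T_i}\sigma(Q)\le2^{-i}C_0\sigma(Q_0)$. So the tops have total measure at most $2C_0\sigma(Q_0)$. Applying this bound to the maximal tops inside an arbitrary cube shows that the tops form a Carleson family.

If $E$ is bounded, we do this for each $Q_0$ of the coarsest generation. Otherwise fix $x_0\in E$ and let $\mathcal G:=\{Q:\ell(Q)\ge1,\ \dist(x_0,Q)\le\ell(Q)\}$. This family has boundedly many cubes in each generation, so it is Carleson. It contains all ancestors of its members and some ancestor of every cube. We let each $Q\in\mathcal G$ form a family by itself, with pole $P_Q$, and run the construction in each maximal cube of $\dd\setminus\mathcal G$.
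\end{proof}

\begin{remark}
Let $Su(x)^2:=\int_{\Gamma(x)}|\nabla u|^2\delta^{1-n}\,dY$. By \eqref{big.eq}, $Su(x)^2\gtrsim N'$ whenever $|t(x)|=1$ and $\nu_R(x)>N$. So the same proof shows that $\pom$ is UR if $\|Su\|_p\lesssim\|N_*u\|_p$ for all harmonic $u$ and one $p\in(0,\infty)$. Compare \cite[Corollary 1.2]{GMT}, where $n\ge2$ and $p\ge2$, and only $u\in C_0(\overline\om)$ are tested.
\end{remark}

\section{The converse and the proof of Theorem \ref{char.thm}}

Only (a)$\Rightarrow$(b) remains to be proved. We deduce it from the bounded case by decomposing $\om$ along the level sets of the maximal function, in the manner of \cite{CMS}. In this section constants may depend on the UR constants.

\begin{theorem}[{\cite[Theorem 1.3]{HMM}; for $n=1$ see \cite[Theorem 1.1]{GMT}}]\label{HMM.thm}
Let $E'\subset\ree$ be UR, let $v$ be harmonic in $\ree\setminus E'$ with $|v|\le1$, and let $\eps\in(0,1)$. There is $\varphi\in W^{1,1}_{\rm loc}(\ree\setminus E')$ with $|v-\varphi|\le\eps$ and $|\nabla\varphi|(B(x,r)\setminus E')\le Cr^n$ for all $x\in E'$ and $r>0$. Here $C$ depends only on $n$, $\eps$ and the ADR and UR constants of $E'$.
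\end{theorem}

\begin{proof}[Proof of Theorem \ref{char.thm}]
Let $E$ be UR. For $p=\infty$, apply Theorem \ref{HMM.thm} to $u1_\om$. Let $p<\infty$ and $N_*u\in L^p$, and put $\beta:=10^4\alpha$ and $g:=N_\beta u$. Since $\|g\|_p\le C\|N_*u\|_p$ with $C$ independent of $\eps$, it suffices to find, for each $\eps$, a function $\varphi$ with $N_*(u-\varphi)\le2\eps g$ and $\|\V_p(\nabla\varphi)\|_p\lesssim\|g\|_p$.

Let $\W$ be a decomposition of $\om$ into closed Whitney cubes, with $4\diam I\le\dist(I,E)\le40\diam I$, in which the diameters of touching cubes differ by a factor of at most $4$. For $k\in\mathbb Z$ define the closed set $F_k:=\{g\le2^k\}$, and let
\[
\W_k:=\{I\in\W:\dist(I,F_k)\le\beta\diam I\},\qquad\om_k:=\bigcup_{I\in\W_k}I.
\]
The families $\W_k$ increase to $\W$, and
\begin{equation}\label{saw.eq}
\bigcup_{x\in F_k}\Gamma_{10\alpha}(x)\subset\om_k\subset\bigcup_{x\in F_k}\Gamma_\beta(x).
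\end{equation}
In particular $|u|\le2^k$ on $\om_k$. Let $\B_k$ consist of the cubes of $\W_k$ which touch a cube of $\W\setminus\W_k$. Put $E_k:=E\cup\bigcup_{I\in\B_k}\partial I$. This is a closed set containing $\partial\om_k$.

We check that $E_k$ is UR, uniformly in $k$. Let $I\in\B_k$, and let $x_I\in E$ be a point nearest to $I$. As $\dist(I,F_k)\ge(\beta/4-1)\diam I$, we have
\[
2\diam I\le\dist(x,F_k)\le2\beta\diam I\qquad\text{for }x\in\Delta(x_I,\diam I).
\]
So $\diam I<\diam E$, and these surface balls have bounded overlap. It follows that the sum of $(\diam I)^n$ over the $I\in\B_k$ meeting $B(x,r)$ is $O(r^n)$ for $x\in E$ and $r>0$. This gives the upper ADR bound for $B(X,r)$ when $X\in E_k$ and $r\ge\delta(X)/2$. Smaller balls meet boundedly many Whitney cubes, so the bound holds for them too. For the lower bound and the big pieces, note that $\diam E_k\lesssim\diam E$. If $r\ge2\delta(X)$, then $B(X,r)$ contains a ball of radius $r/2$ centered on $E$. Otherwise it contains a piece of a face of some $I\in\B_k$ of measure comparable to $r^n$.

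The function $u1_{\om_k}$ is harmonic off $E_k$ and bounded by $2^k$. Let $\varphi_k$ be the approximant given by Theorem \ref{HMM.thm}, with error $\eps2^k$, and set
\[
\psi_k:=\varphi_k1_{\om_k\setminus\om_{k-1}},\qquad\varphi:=\sum_k\psi_k,\qquad\mu_k:=|\nabla\psi_k|\text{ on }\om.
\]
In the interior of each Whitney cube at most one term is nonzero. Both $u$ and $\varphi$ vanish a.e.\ on $\bigcap_k\om_k$. Hence $|u-\varphi|\le\eps2^k$ a.e.\ on $\om_k$, and \eqref{saw.eq} gives $N_*(u-\varphi)\le2\eps g$. The jumps of $\psi_k$ are $O(2^k)$ and lie on $E_k\cup E_{k-1}$, so
\begin{equation}\label{carl.eq}
\mu_k(B(x,r))\lesssim2^kr^n,\qquad x\in E,\ r>0.
\end{equation}

Suppose that $F_{k-1}\ne\emptyset$. Let $X\in B(x,r)\cap\om$ lie in the support of $\mu_k$, and let $z\in E$ be nearest to $X$. By \eqref{saw.eq}, $\dist(X,F_{k-1})\ge10\alpha\delta(X)$. So with $r_z:=\min\{r,\dist(z,F_{k-1})\}$ we have $X\in B(z,r_z)$ and $\Delta(z,r_z)\subset\Delta(x,3r)\setminus F_{k-1}$. Vitali's lemma and \eqref{carl.eq} give
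\begin{equation}\label{tent.eq}
\mu_k(B(x,r))\lesssim2^k\sigma(\Delta(x,3r)\setminus F_{k-1}).
\end{equation}
Letting $r\to\infty$ and using Fubini's theorem and \eqref{saw.eq}, we get
\begin{equation}\label{area.eq}
\A(\nabla\psi_k)=0\text{ on }F_{k-1},\qquad\int_E\A(\nabla\psi_k)\,d\sigma\lesssim2^k\sigma(E\setminus F_{k-1}).
\end{equation}

If some $F_k$ is empty, then $E$ is bounded and there is a least $k_0$ with $F_{k_0}\neq\emptyset$. In this case $\psi_k=0$ for $k<k_0$, and $g>2^{k_0-1}$ everywhere. Fix $x_0\in E$. The points of $\om$ outside $B(x_0,2\diam E)$ belong to $\om_{k_0}$, and we redefine $\psi_{k_0}:=u$ on $\om\setminus B(x_0,4\diam E)$. There $|\nabla u(X)|\lesssim2^{k_0}|X-x_0|^{-2}\diam E$, as for any harmonic function bounded by $2^{k_0}$ outside the smaller ball. This change preserves the error bound and \eqref{carl.eq}, and it makes \eqref{area.eq} true for $k=k_0$.

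If $p>1$, we sum \eqref{tent.eq} over $k$, using \eqref{carl.eq} instead for $k=k_0$. Since $\sum_k2^k1_{E\setminus F_{k-1}}\lesssim g$, we find that $\C(\nabla\varphi)$ is dominated by the Hardy--Littlewood maximal function of $g$, which suffices. If $p\le1$, then \eqref{area.eq} and H\"older's inequality give
\[
\int_E\A(\nabla\varphi)^p\,d\sigma\le\sum_k\int_E\A(\nabla\psi_k)^p\,d\sigma\lesssim\sum_k2^{kp}\sigma(\{g>2^{k-1}\})\approx\|g\|_p^p.\qedhere
\]
\end{proof}

\section{An operator with no decaying solutions and the proof of Theorem \ref{variable.thm}(b)}

Let $n\ge3$ and $\gamma:=n/p>n-1$. Write $X=(y,t)\in\RR^n\times\RR$, and let $e_1$ be the first basis vector of $\RR^n$. We shall alter the Laplacian inside thin tubes which later open into cones. If $|u|\le t^{-\gamma}$, these tubes will force $\partial_tu$ to be very small near their lower ends.

\begin{theorem}[Filonov \cite{F}]
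For $n\ge3$ there are a real, symmetric, bounded and uniformly elliptic matrix $G$ on $\RR^n$, a number $\mu>0$ and a nonzero real $H\in C_c^\infty(\RR^n)$ such that $-\dv(G\nabla H)=\mu^2H$.
\end{theorem}

After a dilation and a translation, $H$ is supported in $\{|z|<1,\ z_1>0\}$. We redefine $G$ and $H$ on $\{z_1<0\}$ so that both are even. Multiplying $G$ by a constant, we may assume that
\begin{equation}\label{beta.eq}
\mu^2=\beta(\beta+n-1)\quad\text{with}\quad0<\beta<\gamma-(n-1).
\end{equation}
The equation shows that $\int H=0$.

We first build a model tube. Let $h$ be smooth, with $h(t)=0$ for $t\le-1$ and $h(t)=e^{-\mu t}$ for $t\ge0$. For a small $s>0$ put
\[
w(z,t):=t+sh(t)H(z),\qquad\Phi:=\big(s\mu^{-2}h''G\nabla H,\ 1+sh'H\big),
\]
so that $\dv\Phi=0$. Let $\Sigma:=\{|z|<1,\ t>-1\}$. Define $A^0:=I$ outside $\Sigma$ and $A^0:={\rm diag}(G(z),1)$ on $\Sigma\cap\{t>0\}$. On the rest of $\Sigma$, with $\Psi:=\Phi-\nabla w=O(s)$, define
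\[
A^0:=I+\frac{\Psi\otimes\nabla w+\nabla w\otimes\Psi}{|\nabla w|^2}-\frac{(\Psi\cdot\nabla w)\,\nabla w\otimes\nabla w}{|\nabla w|^4}.
\]
We fix $s$ so small that the symmetric matrix $A^0$ is uniformly elliptic. In all three regions $A^0\nabla w=\Phi$, so $w$ is an entire solution for $A^0$. The equation is invariant under the reflection $J(z,t):=(-z,t)$.

By a \emph{tube of width $\varrho$ at $Z$} we mean the coefficients $A^0((X-Z)/\varrho)$ on the set $Z+\varrho\Sigma$. We attach to it the functional
\[
\Theta_Z(u):=\frac1\varrho\int u(Z+\varrho(z,0))H(z)\,dz.
\]

\begin{lemma}\label{probe.lem}
Let $B:=B(0,2)$, $B^\pm:=B((\pm e_1,0),1/2)$ and $\xi>0$. There are $\varrho\in(0,1/4)$ and points $Z_1,\dots,Z_l\in B^+$, whose first coordinates decrease by steps larger than $4\varrho$, with the following property. Suppose that in $B$ the matrix $A$ consists of tubes of width $\varrho$ at the $Z_i$ and equals $I$ elsewhere. If $Lu=0$ and $|u|\le1$ in $B$, and $|\Theta_{Z_i}(u)|\le\varrho$ for all $i$, then $|\partial_tu|\le\xi$ on $B^-$.
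\end{lemma}

\begin{proof}
Take a dense sequence in $B^+$ with distinct first coordinates. By normal families and analyticity, it has a finite subset $\{Z_i\}$ such that $\sup_{B^-}|\partial_tv|<\xi$ for every harmonic $v$ in $B$ with $|v|\le1$ and $\partial_tv(Z_i)=0$ for all $i$. We order it by decreasing first coordinate.

Suppose that the conclusion fails for solutions $u_\varrho$ along a sequence $\varrho\to0$. A subsequence converges to some $v$, locally uniformly and weakly in $W^{1,2}_{\rm loc}(B)$. The coefficients tend to $I$ boundedly a.e., so $v$ is harmonic. Since the $u_\varrho$ are harmonic in $B\cap\{y_1<0\}$, we have $\sup_{B^-}|\partial_tv|\ge\xi$. We obtain a contradiction by showing that $c:=\partial_tv(Z_i)$ is zero for each $i$.

Move $Z_i$ to the origin, and choose $r_0$ so that $B(0,2r_0)$ stays compactly within the translate of $B$ and away from the other tubes. In this ball
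\[
v_\varrho:=\tfrac12(u_\varrho+u_\varrho\circ J)-v(0)-c\varrho\,w(\cdot/\varrho)
\]
is a solution, and it converges uniformly to a function which is $O(|X|^2)$. As $H$ is even and has mean zero, $\Theta_0(v_\varrho)\to-cs\int H^2$. Let $\mathsf D(r)$ be the quadratic mean of $|\nabla v_\varrho|$ over $B(0,r)$. Moser's estimate and the Poincar\'e inequality give $|\Theta_0(v_\varrho)|\lesssim\mathsf D(2\varrho)$. Caccioppoli's inequality gives $\limsup_{\varrho\to0}\mathsf D(r)\lesssim r$ for $r<r_0$. So $c=0$ will follow from
\begin{equation}\label{lip.eq}
\mathsf D(2\varrho)\lesssim\mathsf D(r),\qquad2\varrho\le r<r_0.
\end{equation}

We prove \eqref{lip.eq} by Campanato's iteration. Let $\mathsf E(r)$ be the quadratic mean oscillation of $\nabla v_\varrho$ over $B(0,r)$. Let $\tilde v$ be harmonic in $B(0,r/2)$ with the boundary values of $v_\varrho$. The tube occupies a fraction $O((\varrho/r)^n)$ of this ball. By the equation, H\"older's inequality and Meyers' higher integrability estimate \cite{M}, there is $\nu>0$ with
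\[
\int_{B(0,r/2)}|\nabla(v_\varrho-\tilde v)|^2\lesssim\int_{B(0,r/2)\cap\varrho\Sigma}|\nabla v_\varrho|^2\lesssim(\varrho/r)^{2\nu}r^{n+1}\mathsf D(r)^2.
\]
Interior estimates for $\tilde v$ then give $\mathsf E(\vartheta r)\le\frac12\mathsf E(r)+C(\varrho/r)^\nu\mathsf D(r)$ for a small fixed $\vartheta$. Summing this over the scales $\vartheta^ir$, we find, as long as $\vartheta^kr\ge2\varrho$,
\[
\mathsf D(\vartheta^kr)\lesssim\mathsf D(r)+\sum_{i=0}^k\mathsf E(\vartheta^ir)\lesssim\mathsf D(r)+\sum_{i=0}^{k-1}\Big(\frac\varrho{\vartheta^ir}\Big)^\nu\mathsf D(\vartheta^ir).
\]
The coefficients in the last sum have a bounded total, so the discrete Gronwall inequality yields \eqref{lip.eq}.
\end{proof}

\begin{lemma}\label{liouville.lem}
There are heights $R_1=4$, $R_{j+1}>R_j+5$, and a symmetric uniformly elliptic $A$ on $\ree$ which equals $I$ outside the sets
\[
T_j:=\{(y,t):R_j-1\le t\le R_{j+1}-3,\ |y|\le2t\},
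\]
such that every solution in $\{t>0\}$ with $|u(y,t)|\le t^{-\gamma}$ vanishes on $W:=\{y_1<0,\ t>1\}$.
\end{lemma}

\begin{proof}
We shall keep $A=I$ on $W$. Suppose that $R_j$ has been chosen, and put $B_j^-:=B^-+(0,R_j)$. By normal families and analyticity there is $\xi_j>0$ such that, for $v$ harmonic in $W$ with $|v|\le1$,
\begin{equation}\label{prop.eq}
|\partial_tv|\le\xi_j\text{ on }B_j^-\quad\Longrightarrow\quad|\partial_tv|\le1/j\text{ on }B_1^-.
\end{equation}
Apply Lemma \ref{probe.lem} with $\xi=\xi_j$ and translate the configuration by $(0,R_j)$. Call the resulting points $Z_i=(y^i,t_i)$.

We choose heights $R_j+2=\tau_0<\tau_1<\dots<\tau_l$ one after another. The $i$-th tube runs straight up to height $\tau_{i-1}$, then opens in the direction $e_1$, and ends at height $\tau_i$. Precisely, its part above $t_i$ consists of the points $(c(t)+\rho(t)z,t)$ with $|z|<1$ and $t_i<t<\tau_i$, where
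\[
\rho(t):=\varrho+(t-\tau_{i-1})_+,\qquad c(t):=y^i+(t-\tau_{i-1})_+e_1.
\]
There we let $A$ be the symmetric matrix of the quadratic form
\[
\RR^n\times\RR\ni(\zeta,\zeta_0)\mapsto\big(\zeta_0+(c'(t)+\rho'(t)z)\cdot\zeta\big)^2+G(z)\zeta\cdot\zeta.
\]
Its ellipticity constants depend only on those of $G$, and it equals ${\rm diag}(G,1)$ on the straight part. The tubes are disjoint. Indeed, the $i$-th stays in $\{y_1>y^i_1-\varrho\}$, and while it opens, the earlier ones have ended and the later ones are still straight. We put $R_{j+1}:=\tau_l+3$, so that all these tubes lie in $T_j\cap\{y_1>0\}$. Outside the tubes, $A:=I$.

To choose $\tau_i$, let $u$ be a solution near the $i$-th tube with $|u|\le t^{-\gamma}$, and put
\[
U(t):=\int u(c(t)+\rho(t)z,t)H(z)\,dz.
\]
In the coordinates $(z,t)$ the energy is $\iint\big((\partial_tu)^2+\rho^{-2}G\nabla_zu\cdot\nabla_zu\big)\rho^n\,dz\,dt$. Testing the equation with $\psi(t)H(z)$, $\psi\in C_c^\infty(t_i,\tau_i)$, we obtain on $(t_i,\tau_i)$
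\begin{equation}\label{ode.eq}
(\rho^nU')'=\mu^2\rho^{n-2}U,\qquad|U(t)|\le\|H\|_1t^{-\gamma}.
\end{equation}
This differential equation makes sense on $[t_i,\infty)$ and does not depend on $\tau_i$. By \eqref{beta.eq}, for $t>\tau_{i-1}$ its solutions are the combinations of $\rho^\beta$ and $\rho^{1-n-\beta}$, and only the zero solution is $O(t^{-\gamma})$. The functions satisfying \eqref{ode.eq} on $(t_i,\tau_i)$ thus form a compact subset of a two-dimensional space, which decreases to $\{0\}$ as $\tau_i\to\infty$. We fix $\tau_i$ so large that \eqref{ode.eq} implies $|U(t_i)|\le\varrho^2$, that is, $|\Theta_{Z_i}(u)|\le\varrho$. This completes the construction.

Now let $u$ be as in the statement. For each $j$, Lemma \ref{probe.lem} applies in $B((0,R_j),2)$ and gives $|\partial_tu|\le\xi_j$ on $B_j^-$. By \eqref{prop.eq}, $\partial_tu=0$ on $B_1^-$, and hence on $W$. Since $u\to0$ as $t\to\infty$, it vanishes on $W$.
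\end{proof}

\begin{proof}[Proof of Theorem \ref{variable.thm}(b)]
Let $\mathcal K_0\subset[-1,0]^2$ be the four-corner Cantor set of ratio $1/4$, and let $\mathcal K:=\bigcup_{k\ge0}4^k\mathcal K_0$. The set $E:=\RR^{n-1}\times\mathcal K\subset\{t\le0\}$ is ADR. It is not rectifiable, because its slices $\mathcal K$ are not. Its complement $\om$ is connected and, like the complement of any ADR set, satisfies the corkscrew condition.

Take $A$ from Lemma \ref{liouville.lem}. We have $\delta(y,t)\ge t$, so $|Y|\le3\delta(Y)$ on each $T_j$. Hence $A=I$ on $B_X$ unless $|X|\le5\delta(X)$. With $A_0=I$, the integral in \eqref{class.eq} is therefore at most $C\int_{|X|<5r}|X|^{-1}\,dX\lesssim r^n$.

Let $Lu=0$ in $\om$ with $N_*u\in L^p(\sigma)$. Each $X\in\om$ belongs to $\Gamma(x)$ for all $x$ in a surface ball of radius $(\alpha-1)\delta(X)$, so $|u(X)|\lesssim\delta(X)^{-n/p}\|N_*u\|_p$. Thus a nonzero multiple of $u$ is bounded by $t^{-\gamma}$ for $t>0$, and $u=0$ on $W$ by Lemma \ref{liouville.lem}. The $T_j$ are compact convex subsets of $\om$ at mutual distance at least $2$, so $\om\setminus\bigcup_jT_j$ is open and connected. The function $u$ is harmonic there and vanishes on an open subset, so it vanishes there identically. By the maximum principle it also vanishes on each $T_j$.
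\end{proof}

\end{document}
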